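# The Rodeo by Second Moments: A Short Proof for Sparse, Greedy Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Lafferty and Wasserman that the local linear rodeo isolates the relevant variables and attains the oracle rate up to a factor $n^{\varepsilon}$. After the population local linear fit is subtracted from the responses, every test statistic is a sum of independent terms plus a negligible remainder. Chebyshev's inequality then decides all of the tests. The argument needs only two derivatives of the regression function and two moments of the noise. It locates the stopping time to within a bounded number of steps, and thereby corrects lower order terms in the published bounds on that time.

## 1. Introduction

Sparsity can make nonparametric regression feasible in high dimensions. Suppose that we observe

$$Y_i=m(X_i)+\varepsilon_i,\qquad i=1,\dots,n, \tag{1.1}$$

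with $X_i\in\mathbb R^d$, and wish to estimate a twice differentiable function $m$ at a point $x$. The minimax squared error is of order $n^{-4/(4+d)}$ (Stone [10]). If $m$ depends on only $r$ coordinates, an oracle who knows them can replace $d$ by $r$. The *rodeo* of Lafferty and Wasserman [5] imitates the oracle by shrinking each bandwidth for as long as the estimator is significantly sensitive to it. Their main result (Theorem 5.1 and Corollary 5.2 of [5]) describes the selected bandwidths, the stopping time and the error, with $d$ allowed to grow with $n$.

The proof in [5] builds on Ruppert and Wand [9]. It expands the conditional bias to fourth order, expands the conditional variance separately, and differentiates both expansions. It then combines Bernstein's inequality with Gaussian tail bounds in a recursion for the probability of error. We know of no simpler proof for the local linear rodeo.

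Later work has treated other estimators. Liu, Lafferty and Wasserman [6] adapt the rodeo to densities, and Nguyen [7] and Nguyen, Lacour and Rivoirard [8] to conditional densities. These papers use kernel averages, for which there is no random design matrix to invert. Bertin and Lecué [1] and Comminges and Dalalyan [2] select variables in regression by different procedures.

In this paper we reduce the local linear statistics to kernel averages and analyze them with second moments alone. No exponential inequality, Gaussian calculation or higher order expansion is used in the proof of the theorem.

Two ingredients are borrowed. Centering a local polynomial estimator at its population version is a standard way to obtain a Bahadur representation; see Guerre and Sabbah [3], and Kong, Linton and Xia [4] for related representations. From Nguyen [7], the closest earlier analysis, we take the derivative kernel $J$ below and the form of the stopping window, including its exponent 5. What we add is the observation that centering makes the remainder quadratic for every irrelevant variable, and that Chebyshev's inequality then suffices along the whole path.

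One qualification is necessary. The explicit stopping time bounds (5.4) and (5.5) of [5] are false as printed, already for $d=r=1$. We prove corrected bounds, which have the same leading term and a window of bounded width. The conclusions of [5] on the bandwidths and the error are proved as stated.

Section 2 outlines the argument and Section 3 defines the algorithm. The results are stated in Section 4 and compared with the published statement in Section 5. Section 6 contains the proofs.

## 2. The main idea

Let $Z_j$ be the derivative of the estimator with respect to the bandwidth $h_j$, and let $N=n\prod_l h_l$ be the effective sample size. A local linear fit reproduces affine functions, so $Z_j$ is unchanged when an affine function is subtracted from the responses. We subtract the one that makes the residuals orthogonal, in the population, to the local regressors. For an irrelevant variable this gives

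$$h_jZ_j=\text{a centered kernel average}+\text{products of two sampling errors}. \tag{2.1}$$

The average fluctuates on the scale $N^{-1/2}$, and the products are smaller by a power of $n$. Crude bounds on the products therefore suffice, even bounds that lose a factor exponential in $d$. For a relevant variable the average acquires a mean of order $h_j^2$, and the remainder is small compared with that mean.

The threshold is $\sqrt{2\log n}$ standard deviations, so Chebyshev's inequality gives error probability $O(1/\log n)$ for one test. This is enough for two reasons. There are only $o(\log n)$ irrelevant variables. For the relevant variables, the signal-to-noise ratio grows geometrically as we go backward from the last step, so the error probabilities form a geometric series.

## 3. The local linear rodeo

Let $K$ be an even Lipschitz function supported in $[-c,c]$, with $\int K=1$ and $\nu_2=\int v^2K(v)\,dv\ne0$. Put $J(v)=-(vK(v))'$. Integration by parts gives

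$$\int J=0,\qquad \int vJ(v)\,dv=0,\qquad \int v^2J(v)\,dv=2\nu_2. \tag{3.1}$$

For $u\in\mathbb R^d$ and $1\le j\le d$, define

$$W_0(u)=\prod_{l}K(u_l),\qquad W_j(u)=J(u_j)\prod_{l\ne j}K(u_l),\qquad p(u)=(1,u_1,\dots,u_d)^{\mathrm T}.$$

The coordinates of $p$ are numbered $0,\dots,d$, with unit vectors $e_0,\dots,e_d$. We write

$$R=\int K^2,\qquad V=\int W_j^2=R^{d-1}\int J^2\qquad(j\ge1).$$

Given bandwidths $h=(h_1,\dots,h_d)$, let $U_i=(X_i-x)/h$ and $p_i=p(U_i)$. Products and quotients of vectors are taken coordinatewise. With $N=n\prod_lh_l$, set

$$S_j=\frac1N\sum_iW_j(U_i)\,p_ip_i^{\mathrm T},\qquad 0\le j\le d.$$

The local linear estimator is

$$\widehat m_h(x)=e_0^{\mathrm T}S_0^{-1}\,\frac1N\sum_iW_0(U_i)\,p_iY_i. \tag{3.2}$$

Its derivative $Z_j=\partial\widehat m_h(x)/\partial h_j$ is linear in the responses. Let $s_j^2=\operatorname{Var}(Z_j\mid X_1,\dots,X_n)$ and $\lambda_j=s_j\sqrt{2\log n}$.

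> *The rodeo with hard thresholding* [5]. Fix $0<\beta<1$ and $h_0>0$.
>
> 1. Start with every variable active and every bandwidth equal to $h_0$.
> 2. Test each active variable $j$. If $|Z_j|>\lambda_j$, multiply $h_j$ by $\beta$. Otherwise deactivate $j$ for good.
> 3. Repeat item 2 until no variable is active. Return the final bandwidths $h^\star$ and the estimate $\widehat m_{h^\star}(x)$.

A *step* is one execution of item 2, and $T_n$ is the number of steps. The bandwidths may be updated after each test or at the end of each step; the proof covers both conventions. The convention for singular $S_0$ is immaterial.

## 4. Properties of the rodeo

The kernel, $\beta$ and $\sigma>0$ are fixed, while $m$, $x$, $d$, $r$ and $h_0$ may depend on $n$. The errors are i.i.d., independent of the covariates, with mean zero and variance $\sigma^2$. The function $m$ depends only on its first $r\ge1$ arguments. Subscripts on $m$ denote partial derivatives. Let $A_j=|m_{jj}(x)|$, and let $A_{\min}$ and $A_{\max}$ be the extreme values of $A_j$ over $j\le r$. We assume the following.

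**(A1)** The $X_i$ are independent and uniform on $[0,1]^d$. The point $x$ is interior, in the sense that the window $x+h_0[-c,c]^d$ lies in the cube for large $n$.

**(A2)** $\liminf_n A_{\min}>0$.

**(A3)** The function $m$ is twice continuously differentiable on the window, and $m_{jl}(x)=O(1)$. Also $m_{jl}(z)-m_{jl}(x)\to0$ uniformly over $j,l\le r$ and $z$ in the window.

**(A4)** $r=O(1)$, $h_0\to0$ and $d\log(1/h_0)=o(\log n)$.

Fix constants $0<a<2<b$; in [5], $b=8$. Define

$$B_n=\frac{n\,\nu_2^2\,h_0^{d+4}}{\sigma^2V\log n},\qquad t_-=\left\lfloor\frac{1}{(r+4)\log(1/\beta)}\log\frac{B_nA_{\min}^2}{b}\right\rfloor, \tag{4.1}$$

and let $t_+$ be the smallest integer for which

$$B_nA_{\max}^2\,\beta^{5t_++(r-1)t_-}\le a. \tag{4.2}$$

**Theorem 4.1.** *Under* (A1)–(A4), *we have $1\le t_+-t_-=O(1)$. With probability tending to one,*

$$h_j^\star=h_0\quad\text{for all }j>r, \tag{4.3}$$

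$$\beta^{t_+}h_0\le h_j^\star\le\beta^{t_-}h_0\quad\text{for all }j\le r, \tag{4.4}$$

$$t_-<T_n\le t_++1. \tag{4.5}$$

*In particular, for every $\varepsilon>0$,*

$$\mathbb P\big(n^{-1/(4+r)-\varepsilon}\le h_j^\star\le n^{-1/(4+r)+\varepsilon}\text{ for all }j\le r\big)\to1. \tag{4.6}$$

**Corollary 4.2.** *Under the same assumptions, for every $\varepsilon>0$,*

$$(\widehat m_{h^\star}(x)-m(x))^2=O_P\left(\Big(\frac{R^d\log n}{n\,h_0^{d-r}}\Big)^{4/(4+r)}\right)=O_P\big(n^{-4/(4+r)+\varepsilon}\big). \tag{4.7}$$

## 5. Relation to the published statement

### 5.1. The hypotheses

In [5] the errors are Gaussian, $h_0=c_0/\log\log n$, $d=O(\log n/\log\log n)$, and the derivatives of $m$ through order four are bounded. These conditions imply our (A3) and (A4). Some regularity of the compactly supported kernel is implicit in the definition of $Z_j$. Our Lipschitz condition admits all such kernels of class $C^1$, as well as the Epanechnikov kernel.

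The theorem in [5] also asks that $A_{\min}$ and $A_{\max}$ be bounded below and above, respectively, up to logarithmic factors. This is automatic under (A2) and the standing assumption of bounded derivatives. That assumption cannot be relaxed to permit arbitrary logarithmic growth, since (4.3) would then fail; see Remark 6.3.

### 5.2. The stopping time

With $C=\sigma^2R^d$, it is asserted in [5] that $\mathbb P(t_L\le T_n\le t_U)\to1$, where

$$t_L=\frac{1}{(r+4)\log(1/\beta)}\log\frac{nA_{\min}^2}{8C^2\log n\,(\log\log n)^d}$$

and $t_U$ is the same expression with $A_{\max}^2/a$ in place of $A_{\min}^2/8$. Substituting $h_0=c_0/\log\log n$ in (4.1) shows that both numbers equal

$$t_-+\frac{\Delta_n}{(r+4)\log(1/\beta)}+O(1),\qquad \Delta_n=4\log\log\log n-d\log(c_0R). \tag{5.1}$$

Since $\Delta_n=o(\log n)$, Theorem 4.1 confirms that $T_n/t_L$ and $T_n/t_U$ tend to one in probability. It also shows that $\mathbb P(t_L\le T_n\le t_U)\to0$ whenever $|\Delta_n|\to\infty$.

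This happens for every fixed $d$, for example with $d=r=1$, $m(z)=z^2$ and $x=1/2$. No other choice of the constant $C$ would help, because the printed formulas lack a factor $h_0^4$. Remark 6.4 explains why the form of the upper bound must also change.

## 6. Proofs

We first compute a few means, and then prove two lemmas. Throughout, $n$ is large. The symbols $O$, $o$ and $\asymp$ denote deterministic bounds, uniform in $j$ and in the bandwidths considered. Norms are Euclidean for vectors and operator norms for matrices.

### 6.1. Preliminaries

*The bandwidths.* By (A4), $d=o(\log n)$. Hence $h_0$, $h_0^d$, $V$, $B_n/n$ and any factor $e^{O(d)}$ are all of the form $n^{o(1)}$. By (4.1),

$$b\le B_nA_{\min}^2\beta^{(r+4)t_-}<b\beta^{-(r+4)}. \tag{6.1}$$

Comparing this with (4.2) and using $A_{\max}/A_{\min}=O(1)$ gives $1\le t_+-t_-=O(1)$. It follows that

$$B_n\beta^{(r+4)t_\pm}\asymp1,\qquad \beta^{t_\pm}h_0=n^{-1/(4+r)+o(1)}. \tag{6.2}$$

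Let $\mathcal G$ be the set of bandwidths

$$h=(\beta^{k_1}h_0,\dots,\beta^{k_r}h_0,h_0,\dots,h_0),$$

where the $k_j$ are integers in $[0,t_+]$ that differ from one another by at most $t_+-t_-$. There are $O(1)$ such bandwidths for each value of $k_1$, so $|\mathcal G|=O(\log n)$. On $\mathcal G$ we have $h_j\asymp h_1$ for $j\le r$, and $N\ge n^{4/(4+r)-o(1)}$.

Put $\tau^2=\sigma^2V/N$ and $|k|=k_1+\dots+k_r$. For $j\le r$,

$$\frac{\nu_2^2h_j^4}{\tau^2\log n}=B_n\beta^{4k_j+|k|}\asymp\beta^{-(r+4)(t_+-k_1)}. \tag{6.3}$$

In particular, $\tau=o(h_1^2)$ on $\mathcal G$.

*Kernel averages.* If $F(u,\varepsilon)$ vanishes for $u\notin[-c,c]^d$, then (A1) and a change of variables give

$$\mathbb E\,\frac1N\sum_iF(U_i,\varepsilon_i)=\int\mathbb EF(u,\varepsilon_1)\,du,\qquad \operatorname{Var}\Big(\frac1N\sum_iF(U_i,\varepsilon_i)\Big)\le\frac1N\int\mathbb EF(u,\varepsilon_1)^2\,du. \tag{6.4}$$

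Thus, by (3.1) and the symmetry of $K$,

$$\mathbb ES_0=\operatorname{diag}(1,\nu_2,\dots,\nu_2),\qquad \mathbb ES_j=2\nu_2\,e_je_j^{\mathrm T}\quad(j\ge1). \tag{6.5}$$

*Centering.* For $h\in\mathcal G$, define the population fit and its residual by

$$\alpha=(\mathbb ES_0)^{-1}\int W_0(u)\,p(u)\,m(x+hu)\,du,\qquad \rho(u)=m(x+hu)-\alpha^{\mathrm T}p(u).$$

Then $\int W_0\,p\,\rho=0$. Since $K$ is even, $\alpha_l=0$ for $l>r$, so $\rho$ depends only on $u_1,\dots,u_r$. In the integrals that follow we integrate out the other coordinates first, which keeps the constants free of $d$.

By (A3), uniformly on $[-c,c]^d$,

$$m(x+hu)=m(x)+\sum_{l\le r}m_l(x)h_lu_l+\frac12\sum_{l,l'\le r}m_{ll'}(x)h_lh_{l'}u_lu_{l'}+o(h_1^2). \tag{6.6}$$

The fit reproduces the affine part of (6.6), and the rest is $O(h_1^2)$. Hence

$$\alpha_0=m(x)+O(h_1^2),\qquad \sup_{[-c,c]^d}|\rho|=O(h_1^2). \tag{6.7}$$

Let $\eta_i=Y_i-\alpha^{\mathrm T}p_i=\varepsilon_i+\rho(U_i)$, and for $0\le j\le d$ put

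$$y_j=\frac1N\sum_iW_j(U_i)\,p_i\eta_i,\qquad \xi_j=e_0^{\mathrm T}y_j=\frac1N\sum_iW_j(U_i)\,\eta_i.$$

We claim that

$$\begin{aligned}&\mathbb Ey_j=0&&\text{if }j=0\text{ or }j>r,\\ &\|\mathbb Ey_j\|=O(h_1^2),\quad \mathbb E\xi_j=\nu_2m_{jj}(x)h_j^2+o(h_1^2)&&\text{if }1\le j\le r.\end{aligned} \tag{6.8}$$

Indeed, $\mathbb Ey_j=\int W_j\,p\,\rho$. For $j=0$ this vanishes by construction. For $j>r$ it vanishes on integrating over $u_j$, by (3.1). For $1\le j\le r$, its coordinates beyond $r$ vanish and the others are $O(h_1^2)$ by (6.7). The formula for $\mathbb E\xi_j$ follows from (6.6) and (6.5), since $W_j$ integrates every affine function to zero.

Finally, (6.4) and (6.7) give

$$\operatorname{Var}(\xi_j)\le2\tau^2\quad(j\ge1),\qquad \operatorname{Var}(\xi_0)\le2\sigma^2R^d/N=O(\tau^2). \tag{6.9}$$

### 6.2. Two lemmas

**Lemma 6.1.** *With probability tending to one, for all $h\in\mathcal G$ and $1\le j\le d$, the matrix $S_0$ is invertible and*

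$$h_jZ_j=\xi_j+\begin{cases}o(h_1^2),&j\le r,\\ o(\tau),&j>r,\end{cases} \tag{6.10}$$

$$h_js_j=(1+o(1))\,\tau, \tag{6.11}$$

$$\widehat m_h(x)-m(x)=\xi_0+O(h_1^2). \tag{6.12}$$

*Proof.* Let $q_j=N^{-1}\sum_iW_j(U_i)^2$ and $\delta=N^{-1/3}$. Note that $\delta^2=o(\tau)$. By (6.4), each entry of $S_j$, $y_j$ and $q_j$ has variance at most $e^{O(d)}/N$. For a given $h$ there are $O(d^3)$ entries in all. By Chebyshev's inequality, the probability that some $S_j$, $y_j$ or $q_j$ is farther than $\delta$ from its mean, for some $h\in\mathcal G$, is at most

$$\sum_{h\in\mathcal G}e^{O(d)}N^{-1/3}\to0.$$

We work on the complementary event, where the rest of the proof is deterministic.

By (6.5), $\|S_0^{-1}\|$ and $\|S_j\|$ are $O(1)$. Since $(\mathbb ES_0)e_0=e_0$ and $(\mathbb ES_j)e_0=0$ for $j\ge1$, the vectors

$$\begin{aligned}\varphi&=S_0^{-1}e_0-e_0=S_0^{-1}(\mathbb ES_0-S_0)e_0,\\ \psi_j&=-S_0^{-1}S_jS_0^{-1}e_0=-S_0^{-1}\big[(S_j-\mathbb ES_j)e_0+S_j\varphi\big]\end{aligned}$$

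both have norm $O(\delta)$.

Rescaling the regressors does not change the fitted intercept, so we may hold the $p_i$ fixed when differentiating (3.2). Almost surely $K$ is differentiable at every coordinate of every $U_i$, and then $h_j\,\partial_{h_j}\{W_0(U_i)/N\}=W_j(U_i)/N$. The rule for differentiating an inverse matrix gives $h_jZ_j=\sum_ig_iY_i$, where

$$g_i=\frac1NW_j(U_i)+\frac1N\big[W_j(U_i)\varphi+W_0(U_i)\psi_j\big]^{\mathrm T}p_i. \tag{6.13}$$

These weights satisfy $\sum_ig_ip_i=S_jS_0^{-1}e_0+S_0\psi_j=0$. We may therefore replace $Y_i$ by $\eta_i$, which yields the exact identity

$$h_jZ_j=\xi_j+\varphi^{\mathrm T}y_j+\psi_j^{\mathrm T}y_0. \tag{6.14}$$

Because $\mathbb Ey_0=0$, the last two terms are $O(\delta^2+\delta\|\mathbb Ey_j\|)$. Now (6.8) gives (6.10).

Next, $h_js_j=\sigma\|g\|$. As a vector indexed by $i$, the first term of (6.13) has norm $(q_j/N)^{1/2}$. Since $\|p_i\|=O(\sqrt d)$ on the support of the weights, the second has norm $O(\delta\sqrt d)\,((q_j+q_0)/N)^{1/2}$. We have $q_j=V+O(\delta)=(1+o(1))V$ and $q_0=R^d+O(\delta)=O(V)$, and (6.11) follows.

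Finally, $\widehat m_h(x)=\alpha_0+e_0^{\mathrm T}S_0^{-1}y_0=\alpha_0+\xi_0+O(\delta^2)$. With (6.7) this gives (6.12). □

**Lemma 6.2.** *With probability tending to one, the following statements hold for every $h\in\mathcal G$.*

1. *If $j>r$ and $k\in\{0,1\}^r$, then $|Z_j|<\lambda_j$.*
2. *Let $j\le r$ and $Q_j=B_nA_j^2\beta^{4k_j+|k|}$. Then $|Z_j|>\lambda_j$ if $Q_j\ge b$, and $|Z_j|<\lambda_j$ if $Q_j\le a$.*

*Proof.* By (6.11), $h_j\lambda_j=(1+o(1))\,\tau\sqrt{2\log n}$.

For $j>r$, (6.8) and (6.9) give $\mathbb P(|\xi_j|>\tau\sqrt{\log n})\le2/\log n$. The first statement concerns at most $2^rd=o(\log n)$ tests, so it follows from a union bound and (6.10).

For the second statement, fix $\gamma>0$. By (6.9) and (6.3),

$$\sum_{h\in\mathcal G}\sum_{j=1}^r\mathbb P\big(|\xi_j-\mathbb E\xi_j|>\gamma h_1^2\big)\le\sum_{h\in\mathcal G}\frac{2r\tau^2}{\gamma^2h_1^4}=O\Big(\frac1{\gamma^2\log n}\Big)\sum_{k_1=0}^{t_+}\beta^{(r+4)(t_+-k_1)}\to0.$$

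Together with (6.8), (6.10) and (A2), this shows that $h_jZ_j=(1+o_P(1))\,\nu_2m_{jj}(x)h_j^2$ uniformly over $h\in\mathcal G$ and $j\le r$. By (6.3), with the same uniformity,

$$Z_j^2/\lambda_j^2=(1+o_P(1))\,Q_j/2.$$

The claim follows because $a<2<b$. □

### 6.3. Proofs of the main results

*Proof of Theorem 4.1.* We follow the algorithm on the event of Lemma 6.2.

*Steps $t=1,\dots,t_-$.* We argue by induction over the successive tests. During step $t$, all the exponents $k_l$ lie in $\{t-1,t\}$ and the irrelevant bandwidths equal $h_0$, so $h\in\mathcal G$. An irrelevant variable is tested in step 1, where it is deactivated by the first part of the lemma. A relevant variable has

$$Q_j\ge B_nA_{\min}^2\beta^{(r+4)t}\ge b$$

by (6.1), so its bandwidth shrinks and it remains active. This maintains the induction. It proves (4.3), and shows that $k_1=\dots=k_r=t_-$ after step $t_-$.

*Later steps.* As long as all the exponents lie in $[t_-,t_+]$, we have $h\in\mathcal G$. A variable that is tested with $k_j=t_+$ then has

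$$Q_j\le B_nA_{\max}^2\beta^{5t_++(r-1)t_-}\le a$$

by (4.2), and is deactivated. So no exponent ever leaves $[t_-,t_+]$, which is (4.4). Since $T_n$ is one more than the largest final exponent, (4.5) follows. The bounds on $t_+-t_-$ were proved in Section 6.1, and (4.6) follows from (4.4) and (6.2). □

*Proof of Corollary 4.2.* With probability tending to one, $h^\star$ belongs to the deterministic set of $O(1)$ bandwidths described by (4.3) and (4.4). At each of these, $\xi_0$ has mean zero and standard deviation $O(\tau)=o(h_1^2)$. Chebyshev's inequality and (6.12) give

$$\widehat m_{h^\star}(x)-m(x)=O_P\big((\beta^{t_-}h_0)^2\big).$$

By (6.2), $(\beta^{t_-}h_0)^{r+4}\asymp h_0^{r+4}/B_n\asymp R^d\log n/(nh_0^{d-r})=n^{-1+o(1)}$. □

The two remarks below justify claims made in Section 5. They are not used in the proofs above.

**Remark 6.3.** Take $r=1$, $d=2$, Gaussian errors, $h_0=c_0/\log\log n$ and $m(z)=(z_1-x_1)^2\log n$. The irrelevant variable is first tested at $(h_0,h_0)$ or $(\beta h_0,h_0)$. At either bandwidth, $N=n^{1-o(1)}$ and $\rho(u)=h_1^2(u_1^2-\nu_2)\log n$. The variances in the proof of Lemma 6.1 grow only by a logarithmic factor, so (6.10) and (6.11) still hold for $j=2$.

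The sum $\xi_2$ is centered, and its variance is of order $\tau^2h_0^4\log^2n$. It is asymptotically normal, since its Lyapunov ratio is $n^{o(1)}N^{-1/2}$. Because $h_0^4\log n\to\infty$, we get $\mathbb P(|Z_2|>\lambda_2)\to1$. Thus (4.3) can fail when the curvature grows logarithmically.

**Remark 6.4.** Let $r=2$, with $A_1<A_2$ fixed, and work on the event of Lemma 6.2. By (6.1), variable 1 is deactivated with $k_1\le t_-+c_1$, where $c_1$ depends only on $a$, $b$ and $\beta$. Variable 2 cannot be deactivated while $Q_2\ge b$. Using (6.1) again,

$$T_n\ge t_-+\frac25\,\frac{\log(A_2/A_1)}{\log(1/\beta)}-\frac{c_1}5.$$

The printed gap $t_U-t_L$ has the coefficient $2/(r+4)=1/3$ in place of $2/5$. So for large $A_2/A_1$ the printed upper bound would fail even if it were normalized by $B_n$. The exponent 5 in (4.2) accounts for the steps in which a single bandwidth is still shrinking.

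## References

[1] Bertin, K. and Lecué, G. (2008). Selection of variables and dimension reduction in high-dimensional non-parametric regression. *Electron. J. Stat.* **2** 1224–1241.

[2] Comminges, L. and Dalalyan, A. S. (2012). Tight conditions for consistency of variable selection in the context of high dimensionality. *Ann. Statist.* **40** 2667–2696.

[3] Guerre, E. and Sabbah, C. (2011). Uniform bias study and Bahadur representation for local polynomial estimators of the conditional quantile function. arXiv:1105.5038.

[4] Kong, E., Linton, O. and Xia, Y. (2007). Uniform Bahadur representation for local polynomial estimates of M-regression and its application to the additive model. arXiv:0709.1663.

[5] Lafferty, J. and Wasserman, L. (2008). Rodeo: Sparse, greedy nonparametric regression. *Ann. Statist.* **36** 28–63.

[6] Liu, H., Lafferty, J. and Wasserman, L. (2007). Sparse nonparametric density estimation in high dimensions using the rodeo. *Proc. Mach. Learn. Res.* **2** 283–290.

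[7] Nguyen, M.-L. J. (2018). Nonparametric method for sparse conditional density estimation in moderately large dimensions. arXiv:1801.06477.

[8] Nguyen, M.-L. J., Lacour, C. and Rivoirard, V. (2021). Adaptive greedy algorithm for moderately large dimensions in kernel conditional density estimation. arXiv:2106.14669.

[9] Ruppert, D. and Wand, M. P. (1994). Multivariate locally weighted least squares regression. *Ann. Statist.* **22** 1346–1370.

[10] Stone, C. J. (1980). Optimal rates of convergence for nonparametric estimators. *Ann. Statist.* **8** 1348–1360.
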